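\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\rr}{\mathsf r}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\begin{center}
{\LARGE\textbf{On the Inverse Scattering Method at Infinite Time\\[4pt] for the Defocusing NLS Equation on a Star Graph}}

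\medskip Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We carry the inverse scattering method on a star graph to infinite time for the defocusing nonlinear Schr\"odinger equation, with assumptions on the initial datum and the vertex condition only. The datum may be arbitrarily large. The vertex condition is any self-adjoint one for which the Laplacian is nonnegative, which includes the Kirchhoff and repulsive $\delta$ vertices. We prove that the reflection coefficient of the unified transform converges on each edge. We deduce the Zakharov--Manakov asymptotics, uniformly in every sector $x\ge ct$ and in $L^2$ of the whole graph. The $L^2$ statement fails for every other self-adjoint vertex condition.
\end{abstract}

\section{Introduction}

One of the main achievements of the inverse scattering method (ISM) is the description, for large times, of solutions that are not small. For the defocusing nonlinear Schr\"odinger (NLS) equation on the line, the formula was found by Zakharov and Manakov \cite{ZM} and proved by Deift and Zhou; see \cite{DZ,DMM}, and \cite{Chen} for recent results on $L^2$ data. On the half-line, the unified transform of Fokas \cite{FIS} gives the same formula provided that the Dirichlet and Neumann values both decay fast enough. Such decay was established in \cite{AK} when a rapidly decaying Dirichlet value is prescribed.

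Caudrelier \cite{C} extended the unified transform to star graphs. His reconstruction theorem \cite[Theorem 4.1]{C} takes as input all the Dirichlet and Neumann values on a time interval $[0,T]$. It assumes that they satisfy the global relation and three conditions on the zeros of the spectral functions. The long-time analysis is left there as a project. The obstacle is that a vertex condition prescribes neither boundary value, that it generally destroys integrability, and that the values at a Kirchhoff vertex need not be integrable in time.

The asymptotic results known to us are of two kinds. For small data, modified scattering was proved for the repulsive $\delta$ potential in \cite{MMS} and for the Kirchhoff vertex in \cite{AIMMU}; see \cite{Xie,Pol} for recent small-data developments. For large data one needs a symmetry that restores integrability, as in the work of Deift and Park \cite{DP} on even solutions and in the linearizable initial-boundary conditions of \cite{C}. Our purpose is to remove both smallness and symmetry in the defocusing case.

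\paragraph{Summary of the results:} The main result is Theorem \ref{main}. Take any self-adjoint vertex condition with nonnegative Laplacian, and any datum $q_0$ in the domain of the Laplacian with $x^2q_0\in L^2$. On each edge $\alpha$, the reflection coefficient of \cite{C} has a limit $r^\alpha(k)$, $k<0$, as $T\to\infty$. With $\nu^\alpha=-\frac1{2\pi}\ln(1-|r^\alpha|^2)$ and $k_0=-x/4t$, one has, for all $c,\eta>0$,
\[
q^\alpha(x,t)=t^{-1/2}\mathcal A^\alpha(k_0)\,e^{ix^2/4t-i\nu^\alpha(k_0)\ln 8t}+O(t^{-7/12+\eta}),\qquad x\ge ct,
\]
where $\mathcal A^\alpha$ is explicit in terms of $r^\alpha$. The leading term also approximates the solution in $L^2$ of the whole graph. Proposition \ref{sharp} shows that the class of vertex conditions cannot be enlarged.

There are two main new steps. Theorem \ref{second} shows that the vertex violates the $H^2$ conservation law of NLS only mildly. Proposition \ref{direct} turns this into convergence of the spectral data along almost every ray $x=y(t+1)$. Such a ray then replaces the line $x=0$ in the unified transform.

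Section \ref{model} sets up the problem. Section \ref{mapping} contains the a priori estimates, and Section \ref{ISM} the ISM and the main theorem. Section \ref{compare} compares it with earlier results, and Section \ref{robin} treats the remaining vertex conditions. One computation is deferred to the Appendix.

\section{The Model}\label{model}

The unknown is $q=(q^1,\dots,q^N)$, and nonlinear expressions are understood edge by edge. We consider
\begin{align}
&iq_t+q_{xx}-2|q|^2q=0,\quad x,t>0,\qquad q(x,0)=q_0(x),\label{nls}\\
&(U-1)q(0,t)+i(U+1)q_x(0,t)=0,\qquad U\in U(N).\label{vertexU}
\end{align}
Any positive coupling constant reduces to this one by scaling. The conditions \eqref{vertexU} describe all self-adjoint Laplacians on the graph \cite{KS}; they are the general Robin conditions of \cite{C}. Put $\cV=\ker(U+1)^\perp$, and let $\Lambda=i(U+1)^{-1}(U-1)$, a Hermitian operator on $\cV$. Then \eqref{vertexU} reads
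\begin{equation}\label{vertex}
q(0,t)\in\cV,\qquad q_x(0,t)-\Lambda q(0,t)\in\cV^\perp .
\end{equation}
The quadratic form of the Laplacian is $\|\varphi'\|^2+\langle\varphi(0),\Lambda\varphi(0)\rangle$. Here $\|\cdot\|$ is the $L^2$ norm, and $\langle\cdot,\cdot\rangle$ is the product of $\CC^N$, antilinear in its first argument. The form is nonnegative exactly when
\begin{equation}\label{pos}
\Lambda\ge0,
\end{equation}
which we assume until Section \ref{robin}. Let $\mathcal D$ be the set of $\varphi\in H^2(\RR_+)^N$ satisfying \eqref{vertex}, and let
\[
\mathcal X=\{\varphi\in\mathcal D:\ x^2\varphi\in L^2\}.
\]
Constants implied by $\lesssim$ may depend on $q_0$, on $U$ and on parameters that have been fixed.

\begin{lemma}\label{wp}
For $q_0\in\mathcal X$, the problem has a unique solution $q\in C([0,\infty),\mathcal D)\cap C^1([0,\infty),L^2)$. Moreover $x^2q$ and $xq_x$ are continuous in $L^2$, $\|q\|=\|q_0\|$, and $\|xq\|\lesssim1+t$.
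\end{lemma}
\prf
Replace $|q|^2$ by $\min(|q|^2,K)$. The nonlinearity is then globally Lipschitz on $L^2$, so there is a unique global solution in the stated class \cite[Section 4.3]{CH}. Conservation of mass and energy and \eqref{pos} bound its $H^1$ norm, hence its supremum, independently of $t$ and $K$. For large $K$ the truncation is therefore inactive. Uniqueness follows from Gronwall's lemma.

For $\varpi=x/(1+\varepsilon x)$, integrations by parts give
\[
\Big|\frac d{dt}\|\varpi^2q\|^2\Big|\le8\|\varpi^2q\|\,\|\varpi q_x\|,\qquad
\|\varpi q_x\|^2\le\|\varpi^2q\|\,\|q_{xx}\|+2\|\varpi q_x\|\,\|q\|.
\]
Letting $\varepsilon\to0$ shows that $\|x^2q\|$ is finite and continuous, so $x^2q$ is continuous in $L^2$. The second inequality, applied to differences, gives the continuity of $xq_x$. Finally $\frac d{dt}\|xq\|^2\le4\|xq\|\,\|q_x\|$.
\finprf

\section{Mapping the Problem to a Finite Time Interval}\label{mapping}

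We use the pseudo-conformal transformation
\begin{equation}\label{pc}
s=t+1,\qquad q(x,t)=s^{-1/2}e^{ix^2/4s}\,v(y,\tau),\qquad y=x/s,\quad\tau=-1/s .
\end{equation}
By Lemma \ref{wp}, $v\in C([-1,0),H^2)\cap C^1([-1,0),L^2)$, and
\begin{equation}\label{veq}
iv_\tau+v_{yy}=2s|v|^2v,\qquad v(0)\in\cV,\qquad v_y(0)-s\Lambda v(0)\in\cV^\perp .
\end{equation}
The first estimate is the classical pseudo-conformal law \cite{GV}.

\begin{lemma}\label{first}
One has $\|v\|+\|v\|_{L^4}\lesssim1$, $\|v_y\|\lesssim s^{1/2}$ and $\|v\|_{L^\infty}\lesssim s^{1/6}$.
\end{lemma}
\prf
Let $\mathfrak a_\tau(f,g)=\int\langle f',g'\rangle\,dy+s\langle f(0),\Lambda g(0)\rangle$ and $\mathcal P=\mathfrak a_\tau(v,v)+s\|v\|_{L^4}^4$. For $v_j=v(\cdot,\tau_j)$,
\[
\mathfrak a_{\tau_2}(v_2,v_2)-\mathfrak a_{\tau_1}(v_1,v_1)=\mathfrak a_{\tau_2}(v_2,v_2-v_1)+\mathfrak a_{\tau_1}(v_2-v_1,v_1)+(s_2-s_1)\langle v_2(0),\Lambda v_1(0)\rangle .
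\]
The first two terms are $L^2$ pairings with $-\partial_y^2v_j$. Hence $\mathcal P$ is $C^1$, and \eqref{veq} gives
\[
\frac{d\mathcal P}{ds}=\|v\|_{L^4}^4+\langle v(0),\Lambda v(0)\rangle\le\frac{\mathcal P}s .
\]
So $\mathcal P\lesssim s$. We conclude with \eqref{pos}, $\|v\|=\|q_0\|$ and $\|v\|_{L^\infty}^3\le3\|v\|^2_{L^4}\|v_y\|$.
\finprf

Lemma \ref{first} just fails to make the spectral data converge. We need $\|v_{yy}\|^2$ to grow more slowly than $s^3$. As in the study of growth of Sobolev norms \cite{B,PTV}, we estimate a modified energy on time windows where the solution has unit size. For an integer $n\ge3$, on the window $|s^{1/3}-n|<3/2$, put
\[
u(X,\theta)=n^{-1/2}\,v\big(n^{-2}X,\,-n^{-3}+n^{-4}\theta\big),\qquad m(\theta)=s/n^3 .
\]
On this window $m$ and $d\theta/d(s^{1/3})$ lie between two positive constants independent of $n$, and $m'=m^2/n$. We have
\begin{gather}
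iu_\theta+u_{XX}=2m|u|^2u,\qquad u(0)\in\cV,\qquad u_X(0)-nm\Lambda u(0)\in\cV^\perp,\label{ueq}\\
\|u\|_{L^\infty}+\|u\|_{L^4}+\|u_X\|\lesssim1 .\label{unit}
\end{gather}
Let $\zeta(\theta)$ be a smooth cutoff supported in the window and equal to $1$ for $|s^{1/3}-n|\le1$, with derivatives bounded uniformly in $n$. The next lemma comes from the linear global relation; compare \cite{FHM} for the half-line.

\begin{lemma}\label{trace}
Uniformly in $n$, $\ \|\zeta u(0,\cdot)\|_{H^{3/4}(\RR)}+\|\zeta u_X(0,\cdot)\|_{H^{1/4}(\RR)}\lesssim1$.
\end{lemma}
\prf
The function $f=\zeta u$ solves $if_\theta+f_{XX}=F$ with $F=i\zeta'u+2m\zeta|u|^2u$. By \eqref{unit}, $F(0,\cdot)$ and $F_X$ are bounded in $L^2_\theta$ and $L^2_{X,\theta}$ respectively. For $\omega\in\RR$, let $\varkappa=\sqrt{\omega+i}$ in the first quadrant, so that $|\varkappa|\ge1$ and $2\im\varkappa\ge1/|\varkappa|$. Write $\hat f=\int e^{i\varkappa^2\theta}f\,d\theta$. Then $\hat f_{XX}+\varkappa^2\hat f=\hat F$, and integration against $e^{i\varkappa X}$ gives
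\[
\hat f_X(0)-i\varkappa\hat f(0)=\frac1{i\varkappa}\Big(\hat F(0)+\int_0^\infty e^{i\varkappa X}\hat F_X\,dX\Big).
\]
Since $\|e^{i\varkappa X}\|^2\le|\varkappa|$, the squared modulus of the right side is $\lesssim|\varkappa|^{-1}(|\hat F(0)|^2+\|\hat F_X\|^2)$.

Let $\ell=n(m-1)\Lambda f(0,\cdot)$. The factor $n(m-1)$ is bounded in $C^1$, because $m(0)=1$ and $nm'=m^2$. The vectors $\gamma_0=\hat f(0)$ and $\gamma_1=\hat f_X(0)-\hat\ell$ satisfy $\langle\gamma_0,\gamma_1\rangle=n\langle\gamma_0,\Lambda\gamma_0\rangle\ge0$. Hence
\[
|\gamma_1-i\varkappa\gamma_0|^2=|\gamma_1|^2+|\varkappa|^2|\gamma_0|^2+2\im\varkappa\,\langle\gamma_0,\gamma_1\rangle\ge|\gamma_1|^2+|\varkappa|^2|\gamma_0|^2,
\]
and therefore
\[
|\hat f_X(0)|^2+|\varkappa|^2|\hat f(0)|^2\lesssim|\varkappa|^{-1}\big(|\hat F(0)|^2+\|\hat F_X\|^2\big)+|\hat\ell|^2 .
\]
Integrate in $\omega$ and use Plancherel's theorem; the weights $e^{\pm\theta}$ are harmless on the window. This bounds $f(0,\cdot)$ in $H^{1/2}$, hence $\ell$ in $H^{1/4}$. Integrating again with the weight $|\varkappa|$ proves the lemma.
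\finprf

Write $\rho=|u|^2$ and $j=\im(\bar uu_X)$ on each edge, and define
\[
\cE=\sum_\alpha\int_0^\infty\big(|u_\theta|^2-m\rho_X^2+2m\rho|u_X|^2-2m^2\rho^3\big)\,dX .
\]
On the line and for constant $m$, this is the conserved $H^2$ functional of NLS.

\begin{proposition}\label{identity}
On $|s^{1/3}-n|\le1$, when tested against Lipschitz functions vanishing at the endpoints,
\begin{align*}
\frac{d\cE}{d\theta}={}&m'\sum_\alpha\int_0^\infty\big(\rho_X^2+6\rho|u_X|^2+4m\rho^3\big)dX+2m^2\im\langle u_\theta,\Lambda u\rangle\big|_{X=0}\\
&+\sum_\alpha\Big[2m'\rho\rho_X+2m\rho_\theta\rho_X+4mj|u_X|^2-4m^2\rho^2j-4m\rho\re(\bar u_Xu_\theta)\Big]_{X=0}.
\end{align*}
Boundary terms containing $u_\theta$ are understood through the duality of $H^{-1/4}$ and $H^{1/4}$.
\end{proposition}
The proof is in Appendix \ref{app}. We can now state the key estimate.

\begin{theorem}\label{second}
For $S\ge1$, $\ \displaystyle\int_1^S\big(\|v_\tau\|^2+\|v_{yy}\|^2\big)\,ds\lesssim S^{11/3}$.
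\end{theorem}
\prf
Test Proposition \ref{identity} against $\chi_n=(1-|s^{1/3}-n|)_+$. The integral in $X$ is bounded by \eqref{unit}. Put $g_0=\zeta u(0,\cdot)$ and $g_1=\zeta u_X(0,\cdot)$. Up to conjugations, edge indices and bounded Lipschitz coefficients, the boundary terms have the forms
\[
g_0'g_0,\qquad g_0'g_0^2g_1,\qquad g_0g_1^3,\qquad g_0^3g_1,\qquad g_0^5g_1 .
\]
The space $H^{3/4}(\RR)$ is an algebra of bounded functions that multiply $H^{1/4}(\RR)$, and $H^{1/4}\subset L^4$. By Lemma \ref{trace}, each term therefore contributes $O(1)$.

The quantity $\cE_v=n^7\cE$ does not depend on $n$. Indeed, by scaling and Lemma \ref{first},
\[
\cE_v=\sum_\alpha\int\big(|v_\tau|^2-s(\partial_y|v|^2)^2+2s|v|^2|v_y|^2-2s^2|v|^6\big)dy=\|v_\tau\|^2+O(s^{7/3}).
\]
Let $e_n=\int_n^{n+1}\cE_v\,d(s^{1/3})$. We have shown that $|e_n-e_{n-1}|=|\int\cE_v\,d\chi_n|\lesssim n^7$, so $|e_n|\lesssim n^8$. Hence the integral of $\|v_\tau\|^2\,ds$ over $n^3<s<(n+1)^3$ is $O(n^{10})$, and we sum over $n\le S^{1/3}$. Finally, \eqref{veq} gives $\|v_{yy}\|\lesssim\|v_\tau\|+s^{7/6}$.
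\finprf

Along the ray $x=ys$, the role of the Dirichlet and Neumann values is played by
\[
p=s^{-1/2}v(y,-1/s),\qquad p_1=s^{-3/2}v_y(y,-1/s).
\]
By Lemma \ref{first}, $|p|\lesssim s^{-1/3}$. For $Z\ge1$ we also use the average $p_{1,Z}(s)=Z^2\int_0^{Z^{-2}}p_1(s+h)\,dh$. From now on $S$ and $Z$ run over $1,2,4,\dots$, and $\|\cdot\|_S$ is the norm of $L^2(S<s<2S)$.

\begin{lemma}\label{good}
For almost every $y>0$, the function $p$ is locally absolutely continuous in $s$ and, for every $\eta>0$,
\begin{gather*}
\|p^2\|_S+\|p_1\|_S\lesssim S^{-1/2+\eta},\qquad\|\partial_sp\|_S\lesssim S^{-2/3+\eta},\\
\|p_1-p_{1,Z}\|_S+Z^{-2}\|\partial_sp_{1,Z}\|_S\lesssim Z^{-1+\eta}S^{-2/3+\eta},
\end{gather*}
with constants depending on $y$ and $\eta$. We call such $y$ good.
\end{lemma}
\prf
Since $\partial_sv=s^{-2}v_\tau$, Lemma \ref{first} and Theorem \ref{second} give
\[
\int\big(\|p^2\|_S^2+\|p_1\|_S^2\big)dy\lesssim S^{-1},\qquad\int\|\partial_sp\|_S^2\,dy\lesssim S^{-4/3}.
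\]
For $0<h\le1$, let $\Delta$ be the increment of $v$ between $s$ and $s+h$. By Theorem \ref{second},
\[
\int_S^{2S}\|\Delta\|^2ds\lesssim h^2S^{-1/3},\qquad\int_S^{2S}\|\Delta_{yy}\|^2ds\lesssim S^{11/3}.
\]
The half-line inequality $\|\Delta_y\|^2\le2\|\Delta\|\,\|\Delta_{yy}\|$ yields $\int_S^{2S}\|\Delta_y\|^2ds\lesssim hS^{5/3}$. The increment of the factor $s^{-3/2}$ contributes less, so
\[
\int\|p_1(\cdot+h)-p_1\|_S^2\,dy\lesssim hS^{-4/3}.
\]
Take $h\le Z^{-2}$ and note that $Z^{-2}\partial_sp_{1,Z}=p_1(\cdot+Z^{-2})-p_1$. We have thus proved all the claimed bounds in $L^2(dy)$, with $\eta=0$. Divide each by its claimed right side, square, and sum over $S$ (and $Z$). For each $\eta>0$ the sum is integrable in $y$, hence finite almost everywhere. Let $\eta$ run through a sequence tending to $0$.
\finprf

\section{Inverse Scattering Method at Infinite Time}\label{ISM}

The vertex condition has now served its purpose. We work on one edge and drop its index until Theorem \ref{main}. We fix $\frac12<\sigma<\frac23$, and $\sigma_1,\sigma_3$ are the Pauli matrices.

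\subsection{Spectral analysis}\label{spectral}

Let $\phi=kx+2k^2t$. The Lax pair is
\begin{equation}\label{lax}
\Psi_x=\mat{-ik}{q}{\bar q}{ik}\Psi,\qquad
\Psi_t=\mat{-2ik^2-i|q|^2}{2kq+iq_x}{2k\bar q-i\bar q_x}{2ik^2+i|q|^2}\Psi .
\end{equation}
For real $k$, let $\Psi=\mu e^{-i\phi\sigma_3}$ be the solution of the first equation with $\mu\to1$ as $x\to\infty$. It also solves the second, because the compatibility condition holds in $C_tL^2_x$ and $q,q_x\to0$ as $x\to\infty$, locally uniformly in $t$. We have
\[
\mu=\mat{\bar a}{b}{\bar b}{a},\qquad b_x=-2ikb+qa,\qquad a_x=\bar qb .
\]
Since $q(\cdot,t)\in L^1$, the Volterra equations give the usual facts. The functions $a,b$ extend analytically to $\CC_+$ and continuously to its closure, and $(a,b)\to(1,0)$ as $|k|\to\infty$. Also $2ikb\to q(x,t)$ as $\im k\to+\infty$ with $\re k$ fixed. From $\partial_x(|a|^2-|b|^2)=-4\im k\,|b|^2$ we get
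\begin{equation}\label{abound}
|a|^2\ge1+|b|^2\quad\text{on }\overline{\CC_+},\qquad\text{with equality on }\RR .
\end{equation}
For real $k$, define
\[
\cS(x,t,k)=e^{i\phi\sigma_3}\Psi,\qquad r(x,t,k)=-\cS_{21}/\cS_{22}=-e^{-2i\phi}\,\bar b/a .
\]
Then $1-|r|^2=|a|^{-2}$. Since $\det\cS=1$, \eqref{lax} gives
\begin{equation}\label{dr}
dr=-e^{-2i\phi}a^{-2}\big(\bar q\,dx+(2k\bar q-i\bar q_x)\,dt\big).
\end{equation}

The matrix $\cS(0,T,k)$ is the product $T(k)^{-1}S(k)$ of the scattering matrices of \cite{C}. In terms of the functions $d,\gamma,\Gamma$ of that paper, it follows that
\begin{equation}\label{dict}
d(k)=a(0,T,k),\qquad r_T(k):=r(0,T,k)=\Gamma(k)-\overline{\gamma(k)} .
\end{equation}
Thus $r_T$ is the coefficient that defines the jump on the negative real axis in \cite{C}.

We will use the following form of the inverse problem. Fix $(x,t)$ and a function $\rr$ on $\RR$. Suppose that $H$ is bounded and continuous on $\overline{\CC_+}$, of class $C^1$ in $\CC_+$, and that
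\begin{equation}\label{Hbv}
H=e^{2i\phi}\big(\rr-r(x,t,\cdot)\big)\quad\text{on }\RR .
\end{equation}
Define
\begin{equation}\label{M}
M(k)=\mat{1/a}{b}{0}{a}\mat10H1\quad(k\in\CC_+),\qquad M(\bar k)=\sigma_1\overline{M(k)}\sigma_1 .
\end{equation}
On $\RR$ we have $M_+=\mu\left(\begin{smallmatrix}1&0\\ \rr e^{2i\phi}&1\end{smallmatrix}\right)$, and $\sigma_1\bar\mu\sigma_1=\mu$. Hence
\begin{equation}\label{rhp}
M_+=M_-J[\rr],\qquad J[\rr]=\mat{1-|\rr|^2}{-\bar\rr e^{-2i\phi}}{\rr e^{2i\phi}}{1},\qquad q(x,t)=2i\lim_{\im k\to+\infty}kM_{12},
\end{equation}
and $\db M=M\left(\begin{smallmatrix}0&0\\ \db H&0\end{smallmatrix}\right)$ in $\CC_+$.

\subsection{Direct part}

We write $\cS^y(t,k)=\cS(ys,t,k)$ and $r^y(t,k)=r(ys,t,k)$ for the spectral data along a ray, and we put
\[
z=k+y/4 .
\]
Recall that $H^\sigma(\Omega)$ is an algebra of bounded functions, with constants that are uniform over intervals $\Omega$ of length at least $1$.

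\begin{lemma}\label{prop}
Let $\cU(t,t')$ be the propagator of $\partial_t\cU=B(z,t)\cU$, for $t$ in an interval $I$ and $z$ in such an interval $\Omega$. Suppose that $L\ge1$, that $|B|+L^{-1}|\partial_zB|\le f(t)$ with $\int_If\lesssim1$, and that
\[
\Big\|\int_{I'}B\,dt\Big\|_{L^2(\Omega)}+L^{-1}\Big\|\int_{I'}\partial_zB\,dt\Big\|_{L^2(\Omega)}\le\varepsilon
\]
for all subintervals $I'$. Then $\|\cU-1\|_{H^\lambda(\Omega)}\lesssim L^\lambda\varepsilon$ for $0\le\lambda\le1$.
\end{lemma}
\prf
Apply Gronwall's lemma in $L^2$ of bounded subintervals of $\Omega$, first to $\cU-1=\int B+\int B(\cU-1)$ and then to
\[
\partial_z\cU=\int\partial_zB+\int\partial_zB\,(\cU-1)+\int B\,\partial_z\cU .
\]
This gives the cases $\lambda=0$ and $\lambda=1$. The others follow by interpolation.
\finprf

\begin{proposition}\label{direct}
Let $y$ be good and $0<\epsilon<1$. Then $r^y(0,\cdot)\in H^1(\RR)$ and $\sup|r^y(0,\cdot)|<1$. As $t\to\infty$, $r^y(t,\cdot)$ converges uniformly on the half-line $z\le-\epsilon$. The limit $r^y_\infty$ belongs to $H^\sigma$ of this half-line, and $\sup|r^y_\infty|<1$ there.
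\end{proposition}
\prf
Since $r=-\cS_{21}/\cS_{22}$, $|\cS_{22}|\ge1$ and $1-|r|^2=|\cS_{22}|^{-2}$, it suffices to prove the corresponding regularity and convergence for $\cS^y-1$.

\emph{Step 1: the initial time.} At $t=0$ we have $\cS_x=B\cS$, where $B$ is off-diagonal with entries $e^{2ikx}q_0$ and its conjugate. On $S-1\le x\le2S-1$, Plancherel's theorem shows that Lemma \ref{prop} applies with $\Omega=\RR$, $L\sim S$ and $\varepsilon\lesssim S^{-2}$. The propagators are $1+O(S^{-1})$ in $H^1$. Their product converges, so $\cS^y(0,\cdot)-1\in H^1(\RR)$.

\emph{Step 2: removing the non-integrable terms.} By \eqref{lax} and \eqref{pc}, $Y=e^{-iy^2s\sigma_3/8}\Psi(ys,t,k)$ satisfies
\[
Y_t=\mat{-2iz^2-i|p|^2}{2zp+ip_1}{2z\bar p-i\bar p_1}{2iz^2+i|p|^2}Y,\qquad
\cS^y=e^{i\vartheta\sigma_3}e^{2iz^2t\sigma_3}Y,\quad\vartheta=ky+\frac{y^2}8 .
\]
We use a transformation of the kind familiar from asymptotic integration \cite{HL}, chosen separately on each interval $\Omega_Z=[-4Z,-\epsilon Z]$. Fix $0<\eta<\frac23-\sigma$, so that $\eta<\frac16$. Write $\tilde p=p_{1,Z}$ and $F^*(z)=\overline{F(\bar z)}$. For complex $z$ with $|z|\ge\epsilon Z/2$, put
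\[
G=\mat1\xi{\xi^*}1,\qquad\xi=\frac p{2iz}+\frac{\tilde p}{4z^2}.
\]
Lemma \ref{good} gives $\|\tilde p\|_S\lesssim S^{-1/2+\eta}$ and, by the Cauchy--Schwarz inequality, $|\tilde p|\lesssim Zs^{-1/3}$. Hence $|\xi|\lesssim Z^{-1}s^{-1/3}$. So $|\xi|\le\frac12$ for $t\ge t_0$, and we can take $t_0=0$ for all but finitely many $Z$.

For $t\ge t_0$, the matrix $G^{-1}Y$ solves the system with coefficient $-2iz^2\sigma_3+R$, where a direct computation gives
\[
GR=\mat{\varepsilon_1}{\varepsilon_2}{\varepsilon_2^*}{\varepsilon_1^*},\qquad
\varepsilon_1=\frac{p\bar{\tilde p}-p_1\bar p}{2z}+\frac{ip_1\bar{\tilde p}}{4z^2},\qquad
\varepsilon_2=i(p_1-\tilde p)-i|p|^2\xi-\xi_t .
\]
Note that the term $|p|^2$ has cancelled on the diagonal. We have
\[
|\varepsilon_1|+|p|^2|\xi|\lesssim Z^{-1}s^{-1/3}\big(|p_1|+|\tilde p|+|p|^2\big),
\]
and the other terms are estimated directly in Lemma \ref{good}. Thus $R$ is analytic in $|z|>\epsilon Z/2$, and $|R|\le f(t)$ there, with
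\begin{equation}\label{fbound}
\|f\|_S\lesssim Z^{-1+\eta}S^{-2/3+\eta},\qquad\int_t^\infty f\lesssim Z^{-1+\eta}s^{-1/6+\eta}.
\end{equation}

\emph{Step 3: convergence.} Let $D(t)=\exp\int_{t_0}^tR_{\rm diag}$, where $R_{\rm diag}$ is the diagonal part of $R$. By \eqref{fbound} and Cauchy's estimates, $D$ converges and $\|D(\infty)-1\|_{H^1(\Omega_Z)}\lesssim Z^{-1/2+\eta}$.

The matrix $D^{-1}e^{2iz^2t\sigma_3}G^{-1}Y$ solves a system whose coefficient $B$ is off-diagonal, with entries $e^{\pm4iz^2t}B_\pm(z,t)$. The functions $B_\pm$ are analytic and $O(f(t))$ in $|z|>\epsilon Z/2$. So
\[
B_\pm=\sum_{l\ge0}\Big(\frac{\epsilon Z}{2z}\Big)^lB_{\pm,l}(t),\qquad|B_{\pm,l}|\lesssim f,
\]
and the series converges geometrically on $\Omega_Z$. Apply Plancherel's theorem in the variable $4z^2$ to each term. On $S<s<2S$, Lemma \ref{prop} then applies with $L\sim ZS$ and $\varepsilon\lesssim Z^{-1/2}\|f\|_S$. The propagator over this interval therefore differs from $1$ in $H^\sigma(\Omega_Z)$ by
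\[
O\big(Z^{\sigma-3/2+\eta}S^{\sigma-2/3+\eta}\big).
\]
This is summable in $S$. Hence the full propagator $\cU(t,t_0)$ converges, and $\|\cU(\infty,t_0)-1\|_{H^\sigma(\Omega_Z)}\lesssim Z^{-5/6}$.

With $\widehat G(t)=e^{2iz^2t\sigma_3}G(t)e^{-2iz^2t\sigma_3}$, we have
\[
\cS^y(t)=e^{i\vartheta\sigma_3}\,\widehat G(t)\,D(t)\,\cU(t,t_0)\,\widehat G(t_0)^{-1}e^{-i\vartheta\sigma_3}\,\cS^y(t_0).
\]
By \eqref{fbound} and the bound on $\xi$, this converges uniformly on $\Omega_Z$, at a rate independent of $Z$. When $t_0=0$ we have $\|\widehat G(0)^{-1}-1\|_{H^1(\Omega_Z)}\lesssim Z^{-1/2}$. Since $\vartheta$ is affine in $z$, it follows that
\[
\|\cS^y(\infty)\cS^y(0)^{-1}-1\|_{H^\sigma(\Omega_Z)}\lesssim Z^{-1/2+\eta}.
\]
For the finitely many other $Z$ this norm is finite, because $\cS^y(t_0)\cS^y(0)^{-1}$ is entire in $k$. Sum over $Z$ with a dyadic partition of unity, and use Step 1.
\finprf

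\subsection{Inverse part}

Proposition \ref{direct} gives no information near $z=0$. We avoid that region by using the analyticity in \eqref{dr}. Fix $0<c\le1$, a good $y<c/4$, and $\epsilon=c/32$. Let $\chi(z)$ be smooth with $0\le\chi\le1$, equal to $1$ for $z\le-2\epsilon$ and to $0$ for $z\ge-\epsilon$. Put
\begin{equation}\label{rr}
\rr=\chi\,r^y_\infty+(1-\chi)\,r^y(0,\cdot).
\end{equation}
Then $\rr\in H^\sigma(\RR)$ and $\sup|\rr|<1$, and $\rr$ does not depend on $(x,t)$. For $t\ge1$ and $x\ge ct$, the stationary point $k_0=-x/4t$ of $\phi$ satisfies
\begin{equation}\label{geom}
k_0+y/4\le-6\epsilon,\qquad\text{and also}\qquad x-ys\ge16\epsilon t .
\end{equation}
We write $w=\im k$.

\begin{lemma}\label{Hlemma}
For $t\ge1$ and $x\ge ct$, there is a function $H$ as in \eqref{Hbv} that tends to $0$ as $w\to\infty$ on the line $\re k=k_0$. Its derivative $\db H$ is supported in $-2\epsilon\le\re z\le-\epsilon$, and $|\db H|\lesssim e^{-8\epsilon tw}$ uniformly in $x$ and $t$.
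\end{lemma}
\prf
By \eqref{dr},
\[
h_{t_1,t_2}:=e^{2i\phi(ys,t,k)}\big(r^y(t_2)-r^y(t_1)\big)=\int_{t_1}^{t_2}e^{4iz^2(t-t')}\,\upsilon(t')\,a^{-2}\,(2z\bar p-i\bar p_1)\,dt',
\]
where $|\upsilon|=1$ and $\upsilon$ does not depend on $k$. By \eqref{abound}, this extends analytically to $\CC_+$ and continuously to its closure. The exponential has modulus $e^{8w(t'-t)\re z}$.

Let $t\le t_1<t_2$, and consider $\frac{z+\epsilon/2}{z+\epsilon/2+i}\,h_{t_1,t_2}$ in the quadrant $\re z\le-\epsilon/2$, $w\ge0$. It is $O(|z|)$ there. On the horizontal side it is bounded by $\sup|r^y(t_2)-r^y(t_1)|$. On the vertical side it is bounded by
\[
\frac w{1+w}\int_{t_1}^\infty e^{-4\epsilon w(t'-t)}\big(2|z||p|+|p_1|\big)dt'\lesssim\sup_{t'\ge t_1}|p|+\|p_1\|_{L^2(t_1,\infty)} .
\]
Both bounds tend to $0$ as $t_1\to\infty$, by Proposition \ref{direct} (with $\epsilon/2$) and Lemma \ref{good}. By the Phragm\'en--Lindel\"of theorem, $h_{t,t_2}$ converges uniformly on $\re z\le-\epsilon$, $w\ge0$, as $t_2\to\infty$. Its limit $h_{t,\infty}$ is bounded there uniformly in $t$.

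In the quadrant $\re z\ge-2\epsilon$, $w\ge0$, the integral formula and \eqref{geom} give
\[
|e^{2ik(x-ys)}h_{t,0}|\lesssim t(1+|z|)\,e^{-16\epsilon tw}.
\]
This function is bounded by $2$ on the real axis. By the same theorem it is bounded in the quadrant, for fixed $t$.

Let $\tilde\chi=\chi(\re z)+\frac{iw}{1+w}\chi'(\re z)$, so that $\db\tilde\chi=O(w)$, and define
\[
H=\int_{ys}^xe^{2ik(x-x')}\,(\bar q\,a^{-2})(x',t,k)\,dx'+e^{2ik(x-ys)}\big(\tilde\chi\,h_{t,\infty}+(1-\tilde\chi)\,h_{t,0}\big).
\]
The first term is bounded and analytic, and equals $e^{2i\phi}(r^y(t)-r(x,t))$ on $\RR$ by \eqref{dr}. This gives \eqref{Hbv}. Both terms tend to $0$ on the line $\re k=k_0$. Finally, $\db H$ is supported in the stated strip, where $|\db H|\lesssim tw(1+w)e^{-16\epsilon tw}\lesssim e^{-8\epsilon tw}$.
\finprf

For a reflection coefficient $\rr$, define
\begin{gather}
\nu=-\frac1{2\pi}\ln(1-|\rr|^2),\qquad\beta(k)=\int_{-\infty}^k\frac{\nu(k')-\nu(k)\mathbf 1_{k'>k-1}}{k-k'}\,dk',\nonumber\\
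\mathcal A=\sqrt{\nu/2}\,\exp i\Big(\frac\pi4+\arg\Gamma_{\rm E}(i\nu)-\arg\rr-2\beta\Big),\label{qas}\\
q_{\rm as}[\rr](x,t)=t^{-1/2}\mathcal A(k_0)\,e^{ix^2/4t-i\nu(k_0)\ln8t}.\nonumber
\end{gather}
Here $\Gamma_{\rm E}$ is Euler's function, and $\mathcal A=0$ where $\rr=0$. The value of $q_{\rm as}[\rr]$ involves only $\rr$ on $(-\infty,k_0]$.

We quote the solution of the parabolic cylinder model problem \cite{DZ,DMM}. Let $|\mathsf m|<1$ and $\nu_0=-\frac1{2\pi}\ln(1-|\mathsf m|^2)$. There is a matrix $P(\zeta)$ of determinant $1$, analytic off the cross $\re\zeta^2=0$, with $P(\bar\zeta)=\sigma_1\overline{P(\zeta)}\sigma_1$ and the following properties.
\begin{itemize}
\item On leaving the sector $\frac\pi4<\arg\zeta<\frac{3\pi}4$ through $\arg\zeta=\frac\pi4$, respectively $\frac{3\pi}4$, it is multiplied on the right by
\[
\mat10{-\mathsf m\,\zeta^{-2i\nu_0}e^{i\zeta^2/2}}1,\qquad\text{respectively}\qquad\mat1{\frac{\bar{\mathsf m}}{1-|\mathsf m|^2}\,\zeta^{2i\nu_0}e^{-i\zeta^2/2}}01 .
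\]
\item It is bounded, uniformly for $|\mathsf m|$ bounded away from $1$.
\item As $\zeta\to\infty$, $P=1+P_1/\zeta+O(\zeta^{-2})$, with $i(P_1)_{12}=\sqrt{\nu_0}\,\exp i\big(\frac\pi4+\arg\Gamma_{\rm E}(i\nu_0)-\arg\mathsf m\big)$.
\end{itemize}

\begin{proposition}\label{inverse}
With $\rr$ as in \eqref{rr}, $\ q=q_{\rm as}[\rr]+O(t^{-1/4-\sigma/2})$ as $t\to\infty$, uniformly for $x\ge ct$.
\end{proposition}
\prf
We follow the $\db$ steepest descent method of \cite{DMM}, at the regularity $H^\sigma$ as in \cite{CP}, with the additional term $\db H$. Let $M$ be given by \eqref{M} and Lemma \ref{Hlemma}. All the transformations below respect the symmetry in \eqref{M}, so we describe them in $\CC_+$ only.

Put $\nu_0=\nu(k_0)$ and
\[
\delta(k)=\exp\Big(i\int_{-\infty}^{k_0}\frac{\nu(k')}{k'-k}\,dk'\Big),\qquad\delta_0(k)=(k-k_0)^{i\nu_0}e^{-i\beta(k_0)} .
\]
The functions $\delta^{\pm1}$ and $\delta_0^{\pm1}$ are bounded by $e^{\pi\sup\nu}$, and $\delta_+=\delta_-(1-|\rr|^2)$ on $k<k_0$. The density $\nu$ is integrable and H\"older continuous of exponent $\sigma-\frac12$. Subtract $\nu_0\mathbf 1_{k'>k_0-1}$ from it and apply the Plemelj--Privalov theorem near $k_0$. This gives $|\delta^{\pm2}-\delta_0^{\pm2}|\lesssim|k-k_0|^{\sigma-1/2}$ on $\overline{\CC_+}$, uniformly in $k_0$.

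The functions $F_1=\rr$ and $F_2=\bar\rr/(1-|\rr|^2)$ lie in $H^\sigma$. Extend them by $F_l(\kappa+iw)=\int F_l(\kappa-w\kappa')\varrho(\kappa')\,d\kappa'$, where $\varrho\in C_c^\infty$ and $\int\varrho=1$. H\"older continuity and Plancherel's theorem give
\[
|F_l(k)-F_l(k_0)|\lesssim|k-k_0|^{\sigma-1/2},\qquad\|\nabla F_l(\cdot+iw)\|_{L^2}\lesssim w^{\sigma-1}.
\]
With $\psi=\arg(k-k_0)$, define
\begin{align*}
R_1&=\cos(2\psi)\,F_1\,\delta^{-2}+(1-\cos2\psi)\,F_1(k_0)\,\delta_0^{-2},&&0<\psi<\pi/4,\\
R_2&=\cos(2\psi)\,F_2\,\delta^{2}+(1-\cos2\psi)\,F_2(k_0)\,\delta_0^{2},&&3\pi/4<\psi<\pi .
\end{align*}
Then $|\db R_l|\lesssim|\nabla F_l|+|k-k_0|^{\sigma-3/2}$. So $\db R_l$ has norm $O(w^{\sigma-1})$ in $L^2$ of each horizontal section of its sector. Let $\mathcal R$ be equal to
\[
\mat10{-R_1e^{2i\phi}}1\qquad\text{and}\qquad\mat1{R_2e^{-2i\phi}}01
\]
in these two sectors, and to $1$ in between. The exponentials have modulus $e^{-8tw|\re k-k_0|}$ there.

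For $k>k_0$ and $k<k_0$ respectively, we have the factorizations
\[
J[\rr]=\mat1{-\bar F_1e^{-2i\phi}}01\mat10{F_1e^{2i\phi}}1
=\mat10{\bar F_2e^{2i\phi}}1(1-|\rr|^2)^{\sigma_3}\mat1{-F_2e^{-2i\phi}}01 .
\]
They show that $M\delta^{-\sigma_3}\mathcal R$ has no jump on $\RR$. Its jumps on the diagonals are those of $P(\zeta)$, with
\[
\zeta=\sqrt{8t}\,(k-k_0),\qquad\mathsf m=\rr(k_0)\,e^{2i\beta(k_0)+i\nu_0\ln8t-ix^2/4t}.
\]
Hence $E=M\delta^{-\sigma_3}\mathcal R\,P^{-1}$ is continuous off $k_0$, and bounded for fixed $(x,t)$. Off the real axis and the diagonals it satisfies $\db E=E\cW$. In $\CC_+$ we have $|\cW|\lesssim|\db H|+|\db\mathcal R|$, and the bound in $\CC_-$ is symmetric. Therefore
\begin{align*}
\|\cW(\cdot+iw)\|_{L^2}&\lesssim|w|^{\sigma-1}e^{-8tw^2}+e^{-8\epsilon t|w|},\\
\|\cW(\cdot+iw)\|_{L^1}&\lesssim t^{-1/2}|w|^{\sigma-3/2}e^{-8tw^2}+e^{-8\epsilon t|w|}.
\end{align*}
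The $L^2$ norm of $(k-k')^{-1}$ on the line $\im k'=w'$ is $\sqrt{\pi/|w-w'|}$. Since $\sigma>\frac12$, we obtain
\begin{equation}\label{West}
\sup_k\iint\frac{|\cW(k')|}{|k-k'|}\,dA(k')\lesssim t^{1/4-\sigma/2},\qquad\iint|\cW|\,dA\lesssim t^{-1/4-\sigma/2}.
\end{equation}

Let $\mathcal C(k)=\frac1\pi\iint(E\cW)(k')\,(k-k')^{-1}dA(k')$. It is bounded. It is also continuous, because a thin strip around $\RR$ contributes uniformly little, and $\cW$ is bounded and integrable elsewhere. By the theorems of Morera and Liouville, $E-\mathcal C$ is constant.

Now let $k=k_0+iw$ with $w\to+\infty$. Then $E\to1$. On the support of $\cW$, the ratio $w/|k-k'|$ is bounded in the sectors, and is $O(1+|\im k'|)$ in the strips by \eqref{geom}. Dominated convergence gives $(k-k_0)\,\mathcal C\to\frac1\pi\iint E\cW$. So $E=1+\mathcal C$, and \eqref{West} gives $\sup|E|\le2$ for large $t$. On this vertical line $M=EP\delta^{\sigma_3}$. Thus \eqref{rhp} yields
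\[
q(x,t)=\frac{2i}{\sqrt{8t}}\,(P_1)_{12}+\frac{2i}\pi\iint(E\cW)_{12}\,dA=q_{\rm as}[\rr](x,t)+O(t^{-1/4-\sigma/2}).
\]
\finprf

\subsection{The main theorem}

It remains to return from the rays to the vertex.

\begin{theorem}\label{main}
Assume $\Lambda\ge0$. Let $q_0\in\mathcal X$, let $q$ be the solution of \eqref{nls}--\eqref{vertexU}, and let $\frac12<\sigma<\frac23$. On each edge $\alpha$ the following statements hold.
\begin{enumerate}
\item[(i)] For every $T>0$, the spectral functions $a^\alpha$ and $d^\alpha$ have no zeros in $\overline{\CC_+}$. The function $q^\alpha(\cdot,T)$ is recovered by \eqref{rhp} from the unique matrix $M$ that is analytic off $\RR$, has continuous boundary values with jump $J[r^\alpha_T]$, and tends to $1$ at infinity.
\item[(ii)] As $T\to\infty$, $r_T^\alpha$ converges to a function $r^\alpha$ on $(-\infty,0)$, uniformly on $(-\infty,-\epsilon]$ for every $\epsilon>0$. On each such half-line, $r^\alpha\in H^\sigma$ and $\sup|r^\alpha|<1$.
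\item[(iii)] For every $c>0$, with $q_{\rm as}$ defined by \eqref{qas},
\[
\sup_{x\ge ct}\big|q^\alpha(x,t)-q_{\rm as}[r^\alpha](x,t)\big|=O(t^{-1/4-\sigma/2}),\qquad t\to\infty .
\]
\item[(iv)] $\|q^\alpha(\cdot,t)-q_{\rm as}[r^\alpha](\cdot,t)\|_{L^2(0,\infty)}\to0$ as $t\to\infty$.
\end{enumerate}
Moreover, the trace formula $\ \displaystyle\|q_0\|^2=-\frac1\pi\sum_{\alpha=1}^N\int_{-\infty}^0\ln\big(1-|r^\alpha(k)|^2\big)\,dk\ $ holds.
\end{theorem}
\prf
(i) The absence of zeros follows from \eqref{abound} and \eqref{dict}. In \eqref{M}, take $t=T$, $\rr=r_T$ and $H=\int_0^xe^{2ik(x-x')}\bar qa^{-2}dx'$. This $H$ is analytic and tends to $0$ at infinity by the Riemann--Lebesgue lemma. It satisfies \eqref{Hbv} by \eqref{dr}. Since $\det M=1$, uniqueness follows from Liouville's theorem.

(iii) For $c\le1$ and every good $y<c/4$, Proposition \ref{inverse} gives the estimate with $r^y_\infty$ in place of $r^\alpha$, because $\rr=r^y_\infty$ on $k\le-c/4$. Compare two such values of $y$ along a line where $x/t\ge c$ is constant. The moduli of the leading terms show that the two functions $\nu$ agree on $k\le-c/4$. Hence so do the functions $\beta$, and then the arguments of $r^y_\infty$ wherever it is nonzero. So there is a single function $r^\alpha$ on $(-\infty,0)$ that equals $r^y_\infty$ on $k\le-c/4$ whenever $y<c/4$ is good. This proves (iii) and, by Proposition \ref{direct}, the last sentence of (ii).

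(ii) Let $\epsilon\le\frac14$ and $k\le-\epsilon$, and let $y<\epsilon$ be good. By \eqref{dr} and \eqref{pc},
\[
r(0,t,k)-r^y(t,k)=\int_0^{ys}e^{-i(2\phi+x^2/4s)}\,s^{-1/2}\,\bar v(x/s,\tau)\,a^{-2}\,dx .
\]
The $x$-derivative of $2\phi+x^2/4s$ is $2k+x/2s\le-\epsilon$. Also $|\partial_xa^{-2}|=2|q||b||a|^{-3}\le2|q|$. One integration by parts and Lemma \ref{first} bound the integral by
\[
C_\epsilon\Big(\|q\|_{L^\infty}+s^{-1/2}\int_0^y|v_y|\,dy'+\int_0^y|v|^2\,dy'\Big)\le C'_\epsilon\big(s^{-1/3}+y^{1/2}\big),
\]
with $C'_\epsilon$ independent of $y$, $k$ and $t$. By Proposition \ref{direct},
\[
\limsup_{T\to\infty}\ \sup_{k\le-\epsilon}|r_T^\alpha(k)-r^\alpha(k)|\le C'_\epsilon\,y^{1/2}.
\]
Let $y\to0$ through good values.

(iv) For $t\ge1$ and $0<c<1$, Lemmas \ref{first} and \ref{wp} give, with constants independent of $c$,
\begin{equation}\label{tails}
\int_0^{ct}|q|^2dx\le(ct)^{1/2}\|q\|_{L^4}^2\lesssim c^{1/2},\qquad\int_{t/c}^\infty|q|^2dx\le\frac{c^2}{t^2}\|xq\|^2\lesssim c^2 .
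\end{equation}
On $ct<x<t/c$, (iii) shows that $q^\alpha-q_{\rm as}[r^\alpha]\to0$ in $L^2$. The squared norm of $q_{\rm as}[r^\alpha]$ on this interval is $2\int_{-1/(4c)}^{-c/4}\nu^\alpha dk$, for every $t$. Conservation of mass and \eqref{tails} thus give
\[
\|q_0\|^2=2\sum_\alpha\int_{-1/(4c)}^{-c/4}\nu^\alpha\,dk+O(c^{1/2}).
\]
Letting $c\to0$ proves the trace formula. In particular $\nu^\alpha\in L^1(-\infty,0)$. The norm of $q_{\rm as}[r^\alpha]$ outside $ct<x<t/c$ therefore tends to $0$ with $c$, uniformly in $t$. Together with \eqref{tails}, this proves (iv).
\finprf

\noindent\textit{Remark 1:} Part (i) is included for comparison with \cite{C}. Given Lemma \ref{wp}, it is essentially contained in \cite{FIS} and in Lenells' theorem on the absence of solitons \cite{L}. The new statements are (ii)--(iv) and the trace formula.

\medskip
\noindent\textit{Remark 2:} The boundary values used to form $r_T^\alpha$ are those of the solution. They are determined by $q_0$ and $U$, and the global relation holds automatically. We do not obtain a closed formula for the map $q_0\mapsto(r^\alpha)$.

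\section{Comparison with previous results}\label{compare}

\subsection{Case $N=2$: the line with a $\delta$ impurity}

Take $\cV=\CC(1,1)$ and $\Lambda=\lambda/2$ with $\lambda\ge0$. Gluing the two edges gives
\[
iu_t+u_{xx}-\lambda\delta(x)u=2|u|^2u,\qquad x\in\RR .
\]
Theorem \ref{main} gives modified scattering in $L^2(\RR)$, and pointwise asymptotics for $|x|\ge ct$, for every datum in $\mathcal X$ and every $\lambda\ge0$. The results of \cite{MMS,Xie} need small data. The reduction used in \cite{DP}, there in the focusing case, needs even data. Unlike the perturbation theory of \cite{DZ2}, our argument does not require the perturbation of the integrable equation to be small. For $\lambda=0$, \eqref{qas} is the formula of \cite{ZM,DZ,DMM}.

\subsection{Case $N\ge3$: Kirchhoff, $\delta$ and $\delta'$ vertices}

Take $\cV=\CC(1,\dots,1)$ and $\Lambda=\lambda/N$. Then $q$ is continuous at the vertex and $\sum_\alpha q_x^\alpha(0,t)=\lambda q(0,t)$. The case $\lambda=0$ is the Kirchhoff vertex, treated for small data in \cite{AIMMU}. The $\delta'$ vertex with positive strength corresponds to $\cV=\CC^N$, with $\Lambda$ a positive multiple of the projection on $(1,\dots,1)$. All these cases are covered, and the cyclic symmetry imposed on the datum in \cite[Section 6]{C} is not needed.

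The small-data theorems remain stronger in some respects. They allow both signs of the nonlinearity, need only one derivative and one moment, and give the decay $t^{-1/2}$ uniformly up to the vertex.

\section{The Remaining General Robin Conditions}\label{robin}

We finally show that \eqref{pos} is necessary.

\begin{proposition}\label{sharp}
If $\Lambda$ has a negative eigenvalue, then \eqref{nls}--\eqref{vertexU} has a nonzero solution $e^{i\omega t}\varphi(x)$ with $\varphi\in\mathcal X$. Consequently, the conclusion (iv) of Theorem \ref{main} holds for all data in $\mathcal X$ if and only if $\Lambda\ge0$.
\end{proposition}
\prf
Let $\Lambda\mathbf e=-\kappa\mathbf e$ with $\kappa>0$ and $|\mathbf e|=1$, and let $0<\omega<\kappa^2$. On $\{\varphi\in H^1:\varphi(0)\in\cV\}$, consider
\[
\|\varphi'\|^2+\langle\varphi(0),\Lambda\varphi(0)\rangle+\omega\|\varphi\|^2+\|\varphi\|_{L^4}^4 .
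\]
This functional is coercive, because $|\varphi(0)|^2\lesssim(\|\varphi'\|^2+\|\varphi\|_{L^4}^4)^{2/3}$. It is weakly lower semicontinuous, and it is negative on small multiples of $e^{-\kappa x}\mathbf e$. So it has a nonzero minimizer. The minimizer lies in $\mathcal D$ and solves $\varphi''=\omega\varphi+2|\varphi|^2\varphi$. Then $(|\varphi|^2)''\ge2\omega|\varphi|^2$ on each edge, so $\varphi$ decays exponentially.

The modulus of $e^{i\omega t}\varphi$ does not depend on time. By contrast, a function of modulus $t^{-1/2}F(x/t)$ with $F\in L^2$ tends to $0$ in $L^2$ of every bounded interval. So (iv) fails for this solution.
\finprf

\section*{Conclusions}

For the defocusing NLS equation, the ISM on a star graph extends to $T=\infty$ and gives the asymptotics of large solutions, with no assumption on the unknown boundary values. Integrability of the vertex is not needed. It is enough that the equation is integrable on the edges and that the Laplacian is nonnegative.

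Three questions remain open. In the region $x=o(t)$ we have only the $L^2$ statement and the bound $|q|\lesssim t^{-1/3}$; sharp pointwise asymptotics there would require control of $r^\alpha$ as $k\to0$. We have not shown that $(r^\alpha)$ determines $q_0$. Finally, focusing nonlinearities and attractive vertices produce nondecaying solutions, and Lemma \ref{first} is not available for them.

\appendix
\section{Proof of Proposition \ref{identity}}\label{app}

Integrals are over $X>0$ and are summed over the edges, as are the boundary values $[\,\cdot\,]_0$. Put $A=\im(u\bar u_\theta)$. Equation \eqref{ueq} gives
\begin{equation}\label{basic}
\begin{gathered}
\rho_\theta=-2j_X,\qquad A=-\tfrac12\rho_{XX}+|u_X|^2+2m\rho^2,\qquad\im(u^2\bar u_\theta^2)=\rho_\theta A,\\
\re(\bar u_{XX}u_\theta)=m\rho\rho_\theta,\qquad\re(\bar u_Xu_\theta)=-\im(\bar u_Xu_{XX})-2m\rho j .
\end{gathered}
\end{equation}

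Let $D_h$ be the difference quotient in $\theta$. Since $D_hu(0)\in\cV$, \eqref{ueq} gives
\[
\frac d{d\theta}\|D_hu\|^2=4\im\int\overline{D_hu}\,D_h(m\rho u)+2\im\big\langle D_hu,\Lambda D_h(nmu)\big\rangle\big|_{X=0}.
\]
Write $D_h(nmu)=nmD_hu+D_h(nm)\,u(\cdot+h)$. The first part does not contribute, because $\Lambda$ is Hermitian. Let $h\to0$, using $u\in C^1L^2\cap CH^2$ and Lemma \ref{trace}. We obtain
\begin{equation}\label{A1}
\frac d{d\theta}\|u_\theta\|^2=4m\int\rho_\theta A+4m'\int\rho A+2m^2\im\langle u_\theta,\Lambda u\rangle\big|_{X=0}.
\end{equation}

The next two identities do not use the equation:
\begin{align}
\frac d{d\theta}\int\rho_X^2&=-2\int\rho_\theta\rho_{XX}-2[\rho_\theta\rho_X]_0,\label{A2}\\
\frac d{d\theta}\int\rho|u_X|^2&=\int\rho_\theta|u_X|^2-2\re\int(\rho_X\bar u_X+\rho\bar u_{XX})u_\theta-2[\rho\re(\bar u_Xu_\theta)]_0 .\label{A3}
\end{align}
They hold when $u$ is mollified in $\theta$. They pass to the limit because the mollifications converge in $C^1L^2\cap CH^2$, and their two traces converge locally in $H^{3/4}$ and $H^{1/4}$.

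The imaginary part of $(\bar uu_X)(\bar u_Xu_{XX})=|u_X|^2\bar uu_{XX}$ reads
\[
\rho_X\im(\bar u_Xu_{XX})=3|u_X|^2j_X-(j|u_X|^2)_X .
\]
Using also $\int(\rho^2)_X\,j=\frac12\int\rho^2\rho_\theta-[\rho^2j]_0$ and \eqref{basic}, we turn \eqref{A3} into
\begin{equation}\label{A4}
\frac d{d\theta}\int\rho|u_X|^2=-2\int\rho_\theta|u_X|^2-m\int\rho^2\rho_\theta+2\big[j|u_X|^2-m\rho^2j-\rho\re(\bar u_Xu_\theta)\big]_0 .
\end{equation}
Insert the expression for $A$, and then \eqref{A2} and \eqref{A4}. This gives
\begin{align*}
4m\int\rho_\theta A={}&m\frac d{d\theta}\int\rho_X^2-2m\frac d{d\theta}\int\rho|u_X|^2+2m^2\frac d{d\theta}\int\rho^3\\
&+m\big[2\rho_\theta\rho_X+4j|u_X|^2-4m\rho^2j-4\rho\re(\bar u_Xu_\theta)\big]_0,\\
4\int\rho A={}&\int\big(2\rho_X^2+4\rho|u_X|^2+8m\rho^3\big)+2[\rho\rho_X]_0 .
\end{align*}
Substitute these in \eqref{A1}. Differentiating the coefficients of $\cE$ adds the term $m'\int(-\rho_X^2+2\rho|u_X|^2-4m\rho^3)$, and the stated identity follows.
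\finprf

\end{document}
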